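\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\roman*)}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[The remainder in Jensen's trace inequality]{The exact remainder in Jensen's trace inequality and stability of the equality condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L10; 46L51; 47A55; 47A63}
\keywords{Jensen's trace inequality; trace formula; stability; $\tau$-measurable operator.}

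\begin{abstract}
Let $x$ be a self-adjoint $\tau$-measurable operator and let $\Phi$ be a positive subunital map, for instance $\Phi(x)=a^*xa$ with $a$ a contraction. We construct a function $\xi\ge0$ such that, for every continuous convex $f$ with $f(0)=0$, the operator $D=\Phi(f(x))-f(\Phi(x))$ satisfies $\tau(D_+)=\tau(D_-)+\int\xi\,df''$. No integrability is assumed. We then determine the equality case for every convex $f$, and show that the remainder controls both $D$ and the variance $\Phi(x^2)-\Phi(x)^2$. The constant is optimal in the first estimate, and optimal up to a factor $8$ in the second. These results strengthen a theorem of Fang, He and Huang.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The remainder in Jensen's trace inequality}

Let $\cM$ be a von Neumann algebra with a semifinite faithful normal trace $\tau$. Jensen's trace inequality
\begin{equation}\label{jensen}
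\tau(f(a^*xa))\le\tau(a^*f(x)a)
\end{equation}
concerns a contraction $a\in\cM$ and a convex function $f$ with $f(0)=0$. Brown and Kosaki \cite{BK} proved it for positive $x$. Versions for positive maps and for noncommutative convex combinations are due to Petz \cite{Petz87} and to Hansen and Pedersen \cite{HP}. Harada and Kosaki treated semibounded $\tau$-measurable operators \cite{HK10} and studied the equality case \cite{HK08}, and Kosaki \cite{Kosaki} considered operators which are not semibounded.

Recently, Fang, He and Huang \cite[Theorem 1.1]{FHH} proved \eqref{jensen} for every self-adjoint $\tau$-measurable $x$ such that $f(a^*xa)$ and $a^*f(x)a$ are both integrable. They also showed that, for strictly convex $f$, equality is equivalent to $a^*x^2a=(a^*xa)^2$. For $\cM=B(\cH)$, Laptev and Safarov \cite{LS} had proved, under domain conditions, that the difference of the two operators has non-negative trace whenever this difference is of trace class.

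In this paper we replace the inequality by an identity which needs no integrability, and we replace the equality condition by an estimate.

Let $(\cN,\nu)$ be a second semifinite von Neumann algebra, and let $\Phi:S(\cN,\nu)\to S(\cM,\tau)$ be any positive linear map with $\Phi(\one)\le\one$. Fix $x\in S(\cN,\nu)_h$ and a non-degenerate closed interval $I$ containing $0$ and $\sigma(x)$. Closedness is no restriction, because the convex hull of $\sigma(x)\cup\{0\}$ is closed. We write $I^\circ$ for the interior of $I$, $C(I)$ for the space of all continuous functions on $I$, bounded or not, and $t$ for the identity function. For $g\in C(I)$ put
\begin{equation}\label{phi}
\varphi(g):=\Phi(g(x))+g(0)(\one-\Phi(\one)),
\end{equation}
and define
\[
y:=\varphi(t),\qquad D_g:=\varphi(g)-g(y),\qquad W:=D_{t^2}.
\]
Thus $y=\Phi(x)$ and $W=\Phi(x^2)-\Phi(x)^2$, and $D_g=\Phi(g(x))-g(\Phi(x))$ if $g(0)=0$. For $\lambda\in\mathbb R$ let
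\[
U_\lambda:=\varphi((t-\lambda)_+),\qquad V_\lambda:=\varphi((\lambda-t)_+),\qquad p_\lambda:=e^y(-\infty,\lambda],
\]
where $e^y$ is the spectral measure of $y$. If $f\in C(I)$ is convex, then $f''$ is a positive Radon measure on $I^\circ$. We define, with values in $[0,\infty]$,
\[
\xi(\lambda):=\tau(p_\lambda U_\lambda p_\lambda)+\tau(p_\lambda^\perp V_\lambda p_\lambda^\perp),
\qquad
\cR(f):=\int_{I^\circ}\xi\,df''.
\]

\begin{theorem}\label{main}
The function $\xi$ is lower semicontinuous, and every convex $f\in C(I)$ satisfies
\begin{equation}\label{formula}
\tau((D_f)_+)=\tau((D_f)_-)+\cR(f)\qquad\text{in }[0,\infty].
\end{equation}
More generally, let $f_1,f_2\in C(I)$ be convex, and let $D_{f_1-f_2}=A-B$ with $A,B\in S(\cM,\tau)_+$. Then
\begin{equation}\label{general}
\tau(A)+\cR(f_2)=\tau(B)+\cR(f_1).
\end{equation}
\end{theorem}

In particular, if the positive part of $D_f$ is integrable, then so is $D_f$, and $\tau(D_f)=\cR(f)\ge0$. For matrices, \eqref{formula} is a short computation in an eigenbasis of $y$. The function $\xi$ is an analogue, for compressions, of Koplienko's spectral shift function (see \cite{GPS}). The point of the theorem is that the identity holds for unbounded operators, infinite traces and non-smooth $f$, with no summability assumption.

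The proof in \cite{FHH} uses the integrability of $f(y)$ to find $\tau$-finite projections commuting with $y$. In our setting there may be no such non-zero projection. Instead, we split an arbitrary $\tau$-finite projection along a fine partition of the spectrum of $y$, as in the classical proof of the Weyl--von Neumann theorem. On each piece we subtract an affine function from $f$. This second device was used by Brown \cite{Brown} to estimate operator norms.

\subsection{The equality condition and its stability}

For bounded operators, Petz \cite{Petz86} showed that the operator equality $D_f=0$ forces $W=0$ when $f$ is operator convex and not affine. Brown \cite[Corollary 2.8 and Remark 2.6(iv)]{Brown} extended this to strictly convex $f$, and his argument only needs $D_f\le0$. The following theorem covers unbounded operators and all convex functions. Together with Theorem \ref{main}, it contains \cite[Theorem 1.1]{FHH}.

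\begin{theorem}\label{equality}
For a convex $f\in C(I)$, the following are equivalent:
\begin{enumerate}
\item $D_f\in L_1(\cM,\tau)$ and $\tau(D_f)=0$;
\item $D_f\le0$;
\item $\cR(f)=0$;
\item $\varphi(|t-\lambda|)=|y-\lambda|$ for every $\lambda\in\operatorname{supp}f''$;
\item $D_f=0$.
\end{enumerate}
If $f$ is strictly convex, they are also equivalent to $W=0$.
\end{theorem}

Our last theorem makes these implications quantitative. Its first part transfers any convex variance bound for the scalar two-point Jensen inequality to operators. Note that $W$ need not commute with $y$.

\begin{theorem}\label{stability}
Let $f\in C(I)$ be convex.
\begin{enumerate}
\item Let $\psi:[0,\infty)\to[0,\infty)$ be convex with $\psi(0)=0$. Suppose that
\begin{equation}\label{modulus}
\gamma f(s)+(1-\gamma)f(t)-f(\gamma s+(1-\gamma)t)\ge\psi\bigl(\gamma(1-\gamma)(s-t)^2\bigr)
\end{equation}
for all $s,t\in I$ and $0<\gamma<1$. Then
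\begin{equation}\label{variance}
\tau(\psi(\theta W))\le\frac{8\theta}{1-\theta}\,\cR(f),\qquad 0<\theta<1.
\end{equation}
For no value of $\theta$ can $8$ be replaced by a number less than $1$. In particular, no such estimate holds for $\theta=1$.
\item Suppose that $K:=\sup\{f(t)-f(s)-f'_+(s)(t-s):s\in I^\circ,\ t\in I\}$ is finite. Then
\[
\tau(D_f^2)\le K\,\cR(f).
\]
The factor $K$ cannot be replaced by $cK$ for any absolute constant $c<1$.
\end{enumerate}
\end{theorem}

Up to constants, \eqref{modulus} is the scalar case of \eqref{variance}, so a hypothesis of this kind is necessary. If $I$ is compact and $f$ is strictly convex, then \eqref{modulus} holds with some $\psi$ that vanishes only at $0$. Indeed, by compactness it holds for $k_n(v-1/n)_+$ with suitable $k_n\in(0,1]$, and hence for $\psi(v)=\sum_{n\ge1}2^{-n}k_n(v-1/n)_+$. We have not determined the best numerical constant in \eqref{variance}, which lies between $1$ and $8$.

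\section{Preliminaries}

\subsection{$\tau$-measurable operators and singular value functions}

We denote by $S(\cM,\tau)$ the $*$-algebra of $\tau$-measurable operators, and by $\mu(u;b)$, $u>0$, the singular value function of $b$. We write $\|b\|_2=\tau(b^*b)^{1/2}$. The trace extends to an additive normal functional $S(\cM,\tau)_+\to[0,\infty]$. We use the following standard facts about $b\in S(\cM,\tau)_+$; see \cite{FK} and \cite[Chapters 2 and 3]{DPS}.

\begin{enumerate}[label=(P\arabic*)]
\item The quantity $\tau(pbp)$ is additive and increasing in the projection $p$, and is continuous along increasing nets of projections. It vanishes only if $bp=0$.
\item If $p_n,p,q$ are projections and $p_n\to p$ strongly, then
\[
\tau(qpbpq)\le\liminf_n\tau(qp_nbp_nq).
\]
\item If $0\le b_n\to b$ in measure, then $\tau(b)\le\liminf_n\tau(b_n)$.
\item If $0\le b_i\uparrow b$, then $\mu(u;b_i)\uparrow\mu(u;b)$ for all $u>0$. If $G:[0,\infty)\to[0,\infty]$ is non-decreasing and left-continuous with $G(0)=0$, then
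\[
\tau(G(b)):=\int G\,d\tau(e^b)=\int_0^\infty G(\mu(u;b))\,du.
\]
\end{enumerate}
Both (P1) and (P2) come from the fact that $c\mapsto\tau(b^{1/2}cb^{1/2})$ is a normal weight on $\cM$.

\subsection{Convex functions and averaging maps}

For a convex $f\in C(I)$ and $s\in I^\circ$, put $g_s(t):=f(t)-f(s)-f'_+(s)(t-s)$. Then
\begin{equation}\label{taylor}
g_s(t)=\int_{\lambda>s}(t-\lambda)_+\,df''(\lambda)+\int_{\lambda\le s}(\lambda-t)_+\,df''(\lambda),\qquad t\in I.
\end{equation}

Let $\cL\subset C(I)$ be a linear space which contains $1$ and $t$, and which contains every $g\in C(I)$ with $|g|\le|h|$ for some $h\in\cL$. We call a positive unital linear map $\varphi:\cL\to S(\cM,\tau)$ an \emph{averaging map} if, for each $\tau$-finite projection $q$, there is a finite Borel measure $m_q$ on $I$ such that
\begin{equation}\label{mq}
\tau(q\varphi(g)q)=\int_Ig\,dm_q,\qquad 0\le g\in\cL.
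\end{equation}
We shall prove the three theorems for an arbitrary averaging map and functions in $\cL$. Whenever $W$ occurs, we assume that $t^2\in\cL$. Positivity gives $\sigma(y)\subset I$, and linearity gives
\begin{equation}\label{affine}
U_\lambda-V_\lambda=y-\lambda,\qquad D_f=\varphi(g_s)-g_s(y).
\end{equation}

\begin{lemma}
The map \eqref{phi} is an averaging map on $\cL=C(I)$.
\end{lemma}

\begin{proof}
The Riesz theorem gives a finite measure $m_q$ satisfying \eqref{mq} for compactly supported $g$. Choose compactly supported continuous functions $0\le\chi_n\uparrow1$ with $\chi_n=1$ on $[-n,n]$. For $0\le g\in C(I)$ we have
\[
0\le\varphi(g)-\varphi(\chi_ng)\le n^{-1}\varphi(|t|g).
\]
Hence $\varphi(\chi_ng)\to\varphi(g)$ in measure and from below. Now apply (P3) and monotone convergence.
\end{proof}

\begin{lemma}\label{cp}
Let $\zeta_1,\dots,\zeta_n\in C(I)$ satisfy $|\zeta_j|^2\in\cL$, and let $b_1,\dots,b_n\in S(\cM,\tau)$. Then $\sum_{i,j}b_i^*\varphi(\bar\zeta_i\zeta_j)b_j\ge0$. In particular, $W\ge0$.
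\end{lemma}

\begin{proof}
Put $w=1+\sum_j|\zeta_j|^2$. The map $g\mapsto\varphi(w)^{-1/2}\varphi(wg)\varphi(w)^{-1/2}$ from $C_b(I)$ to $\cM$ is positive. Its domain is commutative, so it is completely positive \cite{Stinespring}. Apply it to the positive matrix $[\bar\zeta_i\zeta_j/w]$. For the last assertion take $(\zeta_1,\zeta_2)=(t,1)$ and $(b_1,b_2)=(\one,-y)$.
\end{proof}

\begin{lemma}\label{endpoint}
If $c$ is an endpoint of $I$, then $\varphi(g)e^y\{c\}=g(c)e^y\{c\}$ for all $g\in\cL$.
\end{lemma}

\begin{proof}
For a $\tau$-finite projection $q\le e^y\{c\}$ we have $\int|t-c|\,dm_q=\pm\tau(q(y-c)q)=0$. So $m_q$ is concentrated at $c$. By (P1), $\varphi(g)e^y\{c\}=0$ whenever $g\ge0$ and $g(c)=0$. Such functions and the constants span $\cL$.
\end{proof}

Let $e=e^y(I\setminus I^\circ)$. By Lemma \ref{endpoint}, $e$ commutes with the range of $\varphi$, annihilates every $D_g$, and contributes nothing to $\xi$. In \eqref{general} we also have $eAe=eBe$. We may therefore pass to $e^\perp\cM e^\perp$, and \emph{we assume in the proofs of the theorems that $e^y(I^\circ)=\one$}.

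Let $\cQ$ be the set of $\tau$-finite projections $q$ such that $q\le e^y(\alpha,\beta]$ for some compact interval $[\alpha,\beta]\subset I^\circ$. This set is directed upwards and has supremum $\one$. The notation $q\uparrow\one$ refers to this net.

\section{The remainder formula and the equality condition}

\subsection{Approximation by $\tau$-finite projections}

The aim of this subsection is Proposition \ref{key}, on which all three theorems rest. For projections $p,q$ put
\[
\xi(\lambda;p,q):=\tau(qpU_\lambda pq)+\tau(qp^\perp V_\lambda p^\perp q).
\]
With $p_{\lambda-}:=e^y(-\infty,\lambda)$, let
\[
\xi_q(\lambda):=\min\{\xi(\lambda;p_\lambda,q),\ \xi(\lambda;p_{\lambda-},q)\}.
\]

\begin{lemma}\label{lsc}
The functions $\xi_q$, $q\in\cQ$, and $\xi$ are lower semicontinuous. For every convex $f$, we have $\int\xi_q\,df''\uparrow\cR(f)$ as $q\uparrow\one$.
\end{lemma}

\begin{proof}
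The operators $U_\lambda-U_{\lambda'}$ and $V_\lambda-V_{\lambda'}$ have norm at most $|\lambda-\lambda'|$. Hence
\[
\xi(\lambda;p,q)\le\xi(\lambda';p,q)+|\lambda-\lambda'|\tau(q).
\]
As $\lambda'\to\lambda$ from the right, both $p_{\lambda'}$ and $p_{\lambda'-}$ tend strongly to $p_\lambda$. As $\lambda'\to\lambda$ from the left, both tend strongly to $p_{\lambda-}$. So $\xi_q$ is lower semicontinuous by (P2).

By \eqref{affine}, $U_\lambda$ and $V_\lambda$ have the same compression to $e^y\{\lambda\}$. Thus (P1) gives $\xi(\lambda;p_{\lambda-},\one)=\xi(\lambda;p_\lambda,\one)=\xi(\lambda)$, and $\xi_q\uparrow\xi$ pointwise. In particular, $\xi$ is lower semicontinuous. Finally, for a Radon measure, monotone convergence holds for upward directed families of non-negative lower semicontinuous functions \cite[Proposition 7.12]{Folland}.
\end{proof}

Fix $q\in\cQ$, with $q\le e^y(\alpha,\beta]$. For $n\ge1$ put
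\[
h=\frac{\beta-\alpha}{n},\qquad s_j=\alpha+jh,\qquad e_j=e^y(s_j,s_{j+1}]\quad(0\le j<n).
\]
Let $q_j$ be the range projection of $e_jq$, and let $Q_n=\sum_jq_j$. Then
\begin{equation}\label{split}
q_j\le e_j,\qquad\tau(q_j)\le\tau(q),\qquad q\le Q_n.
\end{equation}
The second relation holds because $q_j$ is equivalent to a subprojection of $q$. The third holds because $Q_nq=\sum_je_jq=q$.

Let $f\in\cL$ be convex. By \eqref{taylor}, $0\le g_{s_j}\le hf''((s_j,s_{j+1}])$ on $(s_j,s_{j+1}]$. Therefore
\begin{equation}\label{error}
\sum_j\|g_{s_j}(y)e_j\|_\infty\le hf''((\alpha,\beta])\longrightarrow0\qquad(n\to\infty).
\end{equation}

\begin{proposition}\label{key}
Put $\Sigma_n(f):=\sum_j\tau(q_j\varphi(g_{s_j})q_j)$. Then
\[
\int\xi_q\,df''\le\liminf_n\Sigma_n(f)\le\limsup_n\Sigma_n(f)\le\cR(f).
\]
\end{proposition}

\begin{proof}
Set $\lambda_n=s_{i+1}$ if $\lambda\in(s_i,s_{i+1}]$, and $\lambda_n=\lambda$ if $\lambda\in I^\circ\setminus(\alpha,\beta]$. Then $q_j\le p_{\lambda_n}$ when $s_j<\lambda$, and $q_j\le p_{\lambda_n}^\perp$ otherwise. By \eqref{taylor}, \eqref{mq} and Tonelli's theorem, $\Sigma_n(f)=\int\sigma_n\,df''$, where
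\[
\sigma_n(\lambda):=\sum_{s_j<\lambda}\tau(q_jU_\lambda q_j)+\sum_{s_j\ge\lambda}\tau(q_jV_\lambda q_j)=\xi(\lambda;p_{\lambda_n},Q_n).
\]
Since $Q_n\ge q$ and $p_{\lambda_n}\to p_\lambda$ strongly, (P1) and (P2) give $\liminf_n\sigma_n\ge\xi_q$. Fatou's lemma proves the first inequality.

For the last inequality we may assume that $\cR(f)<\infty$. Outside $(\alpha,\beta]$ we have $\sigma_n\le\xi$. Let $\lambda\in(s_i,s_{i+1}]$ and put $r_n=e^y(\lambda,\lambda_n]\le e_i$. Since $U_\lambda\ge0$, for every $\delta>0$ we have
\[
p_{\lambda_n}U_\lambda p_{\lambda_n}\le(1+\delta)p_\lambda U_\lambda p_\lambda+(1+\delta^{-1})r_nU_\lambda r_n.
\]
By \eqref{affine}, $r_nU_\lambda r_n\le r_nV_\lambda r_n+he_i$. Moreover, $Q_ne_iQ_n=q_i$ and $p_{\lambda_n}^\perp\le p_\lambda^\perp$. Using \eqref{split}, we obtain
\begin{equation}\label{upper}
\sigma_n(\lambda)\le(1+\delta)\xi(\lambda)+(1+\delta^{-1})\bigl(\tau(r_nV_\lambda r_n)+h\tau(q)\bigr).
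\end{equation}

If $\xi(\lambda)<\infty$, then $p_\lambda^\perp V_\lambda p_\lambda^\perp$ is integrable. As $r_n\le p_\lambda^\perp$ and $r_n\to0$ strongly, it follows that $\tau(r_nV_\lambda r_n)\to0$. Letting $n\to\infty$ and then $\delta\to0$ in \eqref{upper}, we get $\limsup_n\sigma_n\le\xi$. Taking $\delta=1$ in \eqref{upper} gives the $f''$-integrable majorant
\[
\sigma_n\le4\xi+2(\beta-\alpha)\tau(q)\chi_{(\alpha,\beta]}.
\]
The reverse Fatou lemma completes the proof.
\end{proof}

\subsection{The proofs of Theorems \ref{main} and \ref{equality}}

\begin{proof}[Proof of Theorem \ref{main}]
Lower semicontinuity was proved in Lemma \ref{lsc}, and \eqref{formula} is a special case of \eqref{general}. Let $g^1_s,g^2_s$ be the functions \eqref{taylor} for $f_1,f_2$. Fix $q\in\cQ$. By \eqref{affine}, for each $j$,
\[
A+\varphi(g^2_{s_j})+g^1_{s_j}(y)=B+\varphi(g^1_{s_j})+g^2_{s_j}(y).
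\]
All six terms are positive. Compress by $q_j$, take traces, and sum over $j$. By (P1), \eqref{split} and \eqref{error}, we obtain
\[
\tau(Q_nAQ_n)+\Sigma_n(f_2)+\varepsilon_n=\tau(Q_nBQ_n)+\Sigma_n(f_1)+\varepsilon_n',
\]
where $\varepsilon_n,\varepsilon'_n$ are finite, non-negative and tend to $0$. Since $q\le Q_n\le\one$, Proposition \ref{key} yields
\[
\tau(qAq)+\int\xi_q\,df_2''\le\tau(B)+\cR(f_1).
\]
Let $q\uparrow\one$. By (P1) and Lemma \ref{lsc}, $\tau(A)+\cR(f_2)\le\tau(B)+\cR(f_1)$. Interchanging $(A,f_1)$ and $(B,f_2)$ gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equality}]
Clearly (v) implies (i) and (ii). Each of these implies (iii), by \eqref{formula}.

(iii)$\Rightarrow$(iv). The set $\{\lambda\in I^\circ:\xi(\lambda)>0\}$ is open and $f''$-null. So $\xi(\lambda)=0$ for $\lambda\in\operatorname{supp}f''$. For such $\lambda$, (P1) gives $U_\lambda p_\lambda=0=V_\lambda p_\lambda^\perp$. By \eqref{affine},
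\begin{equation}\label{hinge}
U_\lambda=(U_\lambda-V_\lambda)p_\lambda^\perp=(y-\lambda)_+,\qquad V_\lambda=(\lambda-y)_+.
\end{equation}
Adding these equalities gives (iv).

(iv)$\Rightarrow$(v). By (iv) and \eqref{affine}, $U_\lambda=(y-\lambda)_+$ and $V_\lambda=(\lambda-y)_+$ on $\operatorname{supp}f''$. Fix $s\in I^\circ$. By \eqref{taylor}, \eqref{mq} and Tonelli's theorem,
\[
\tau(q\varphi(g_s)q)=\tau(qg_s(y)q)<\infty,\qquad q\in\cQ.
\]
Hence $qD_fq$ is integrable and has trace zero for every $q\in\cQ$. The support projections of $(qD_fq)_\pm$ also belong to $\cQ$, so $qD_fq=0$. As $\cQ$ is directed, $q'D_fq=0$ for all $q,q'\in\cQ$. Therefore $D_f=0$.

Finally, (iv) depends only on $\operatorname{supp}f''$. This support is $I^\circ$ both for a strictly convex $f$ and for $t^2$, and $D_{t^2}=W$.
\end{proof}

\subsection{Related results}

We first record that Jensen's trace inequality holds whenever both sides make sense, including infinite values.

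\begin{corollary}
Let $f\in C(I)$ be convex with $f(0)=0$, and put $u=\Phi(f(x))$ and $v=f(\Phi(x))$. Then
\[
\tau(u_+)+\tau(v_-)=\tau(u_-)+\tau(v_+)+\cR(f).
\]
In particular, $\tau(v)\le\tau(u)$ whenever both traces are defined in $[-\infty,\infty]$.
\end{corollary}

\begin{proof}
Apply \eqref{general} with $A=u_++v_-$ and $B=u_-+v_+$. If $\tau(A)<\infty$, then all terms are finite. Otherwise $\tau(u)=\infty$ or $\tau(v)=-\infty$.
\end{proof}

The formula also extends to operators which are not $\tau$-measurable, such as unbounded operators when $\cM=B(\cH)$.

\begin{corollary}
Let $x,y$ be self-adjoint operators affiliated with $\cM\subset B(\cH)$, with spectra in $I$. Let $a\in\cM$ be a contraction, and let $f\in C(I)$ be convex with $f(0)=0$. Put $z_n=e^y[-n,n]$ and $\cH_0=\bigcup_nz_n\cH$. Suppose that $a\cH_0$ lies in the domains of $|x|^{1/2}$ and $|f(x)|^{1/2}$, and that
\[
a^*xa=y,\qquad a^*f(x)a-f(y)=D
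\]
as quadratic forms on $\cH_0$, for some $D\in\cM_h$. Then $\tau(D_+)=\tau(D_-)+\int\xi\,df''$, where $\xi\ge0$ depends only on $a$, $x$ and $y$.
\end{corollary}

\begin{proof}
Let $\cL$ consist of the continuous functions dominated by a multiple of $1+|t|+|f|$. For $0\le g\in\cL$, the operator $g(x)^{1/2}az_n$ is bounded by the closed graph theorem. Hence
\[
\varphi_n(g)=|g(x)^{1/2}az_n|^2+g(0)z_n(\one-a^*a)z_n
\]
defines an averaging map into $z_n\cM z_n$, with $m_q=\tau(qa^*e^x(\cdot)aq)+\tau(q(\one-a^*a)q)\delta_0$. It satisfies $\varphi_n(t)=yz_n$ and $\varphi_n=z_n\varphi_{n+1}(\cdot)z_n$. So the corresponding functions $\xi^{(n)}$ increase to a limit $\xi$. By \eqref{general},
\[
\tau(z_nD_+z_n)=\tau(z_nD_-z_n)+\int\xi^{(n)}df''.
\]
Let $n\to\infty$.
\end{proof}

\begin{remark}
For matrices, Theorems \ref{main} and \ref{equality} say that $D_f=0$ or $\Tr D_f>0$. There is no further restriction. In particular, $(D_f)_-$ need not be submajorized by $(D_f)_+$.

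Indeed, let $D$ be a Hermitian matrix with positive trace. Choose an orthonormal basis in which all its diagonal entries equal $\delta>0$. Put $y=\operatorname{diag}(L^j)$ and $G_{ij}=D_{ij}/(L^i+L^j+1)$. Then $y^{1/2}Gy^{1/2}\to\frac\delta2\one$ as $L\to\infty$, so $0\le G\le y$ for large $L$. The matrix
\[
x=\begin{pmatrix}y&G^{1/2}\\G^{1/2}&\one\end{pmatrix}
\]
is then positive. If $\Phi$ is the compression to the first block and $f(t)=t^3$ on $[0,\infty)$, then $D_f=yG+Gy+G=D$.
\end{remark}

\section{Stability of the equality condition}

\subsection{A Bernstein-type inequality}

Proposition \ref{key} controls only diagonal blocks, whereas $\psi(\theta W)$ depends on the whole of $W$. The next lemma links the two. It adapts the classical proof of Bernstein's inequality by the Fourier series of the triangular wave (see \cite[Chapter 11]{Boas}).

\begin{lemma}\label{bernstein}
Let $q_0,\dots,q_{n-1}$ be orthogonal $\tau$-finite projections with sum $Q$. Let $b_0,\dots,b_{n-1}\in\mathbb R$ and $c\ge0$. Then
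\[
\int_0^\infty\bigl(\mu(u;W^{1/2}Q)-c\bigr)_+^2\,du\le4\sum_j\int_I(|t-b_j|-c)_+^2\,dm_{q_j}(t).
\]
\end{lemma}

\begin{proof}
For a tuple $\zeta=(\zeta_j)$ of continuous functions of at most linear growth, put
\[
\Gamma(\zeta)=\sum_{i,j}q_i\varphi(\bar\zeta_i\zeta_j)q_j.
\]
This operator-valued quadratic form is positive by Lemma \ref{cp}. Hence
\begin{equation}\label{cs}
\Gamma(\zeta+\eta)\le(1+\delta)\Gamma(\zeta)+(1+\delta^{-1})\Gamma(\eta),\qquad\delta>0.
\end{equation}
In particular, $\|\Gamma(\cdot)\|_\infty^{1/2}$ is a seminorm on bounded tuples, and it is continuous for uniform convergence. If $\zeta_j(t)=e^{\mathrm i\omega(t-b_j)}$ with $\omega\in\mathbb R$, then every product $\bar\zeta_i\zeta_j$ is constant, so $\Gamma(\zeta)=Q$.

For $c>0$, define $T$ by $T(v)=v$ on $[-c,c]$ and $T(v+2c)=-T(v)$. Then
\[
T(v)=\frac{8c}{\pi^2}\sum_{l\ge0}\frac{(-1)^l}{(2l+1)^2}\sin\frac{(2l+1)\pi v}{2c},
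\]
and the absolute values of the coefficients add up to $c$. For $c=0$, let $T=0$. Put
\[
\zeta_j(t)=T(t-b_j),\qquad\eta_j(t)=t-b_j-\zeta_j(t).
\]
The triangle inequality for the seminorm gives $\Gamma(\zeta)\le c^2\one$. The function $v-T(v)$ is $2$-Lipschitz and vanishes on $[-c,c]$, so $|\eta_j(t)|\le2(|t-b_j|-c)_+$.

With $z=\sum_jb_jq_j$ we have
\[
\Gamma(\zeta+\eta)=Q\varphi(t^2)Q-zyQ-Qyz+z^2=QWQ+|yQ-z|^2\ge QWQ.
\]
Thus \eqref{cs} gives $\mu(u;QWQ)\le(1+\delta)c^2+(1+\delta^{-1})\mu(u;\Gamma(\eta))$. Taking the infimum over $\delta$, we find
\[
\mu(u;W^{1/2}Q)\le c+\mu(u;\Gamma(\eta))^{1/2}.
\]
The left-hand side in the lemma is therefore at most $\tau(\Gamma(\eta))$. By (P1) and \eqref{mq}, this equals $\sum_j\int\eta_j^2\,dm_{q_j}$.
\end{proof}

The following scalar lemma supplies the centres $b_j$.

\begin{lemma}\label{centre}
Assume \eqref{modulus}. Let $k>0$ and $c\ge0$ satisfy $\psi(v)\ge k(v-c^2)$ for all $v\ge0$. Then for each $s\in I^\circ$ there is $b\in\mathbb R$ such that
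\[
(|t-b|-c)_+\le a_{s,k}(t):=\min\Bigl\{|t-s|,\ \frac{g_s(t)}{k|t-s|}\Bigr\},\qquad t\in I,
\]
where $a_{s,k}(s):=0$.
\end{lemma}

\begin{proof}
Put $\rho=(c^2+g_s/k)^{1/2}$. The function $g_s$ is non-negative and satisfies \eqref{modulus}. Hence, for $t,t'\in I$ and $0<\gamma<1$,
\[
\gamma(1-\gamma)(t-t')^2\le\gamma\rho(t)^2+(1-\gamma)\rho(t')^2.
\]
Divide by $\gamma(1-\gamma)$ and take the infimum over $\gamma$. This gives $|t-t'|\le\rho(t)+\rho(t')$. So the compact intervals $[t-\rho(t),t+\rho(t)]$, $t\in I$, meet pairwise, and therefore have a common point $b$. This means that
\[
k\bigl((t-b)^2-c^2\bigr)\le g_s(t),\qquad t\in I.
\]
Taking $t=s$ shows that $|s-b|\le c$. Consequently $|t-b|-c\le|t-s|\le|t-b|+c$. The first of these inequalities is one of the required bounds. The second, combined with the last display, gives $k(|t-b|-c)_+|t-s|\le g_s(t)$.
\end{proof}

\subsection{The proof of Theorem \ref{stability}}

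\begin{proof}[Proof of the estimates]
(i) For $k>0$ and $r\ge0$ define
\[
c(k):=\Bigl(\sup_{v\ge0}\bigl(v-\psi(v)/k\bigr)\Bigr)^{1/2}\in[0,\infty],\qquad
G(r):=\int_0^\infty(r-c(k))_+^2\,dk.
\]
Both functions are non-decreasing, $G$ is left-continuous, and $G(0)=0$.

Fix $q\in\cQ$ and take $s_j,q_j,Q_n$ as in \eqref{split}. If $c(k)<\infty$, then Lemmas \ref{bernstein} and \ref{centre}, together with $q\le Q_n$, give
\[
\int_0^\infty\bigl(\mu(u;W^{1/2}q)-c(k)\bigr)_+^2\,du\le4\sum_j\int_Ia_{s_j,k}^2\,dm_{q_j}.
\]
If $c(k)=\infty$, this is trivial. Splitting the integral at $k=g_s(t)/(t-s)^2$ shows that $\int_0^\infty a_{s,k}(t)^2\,dk=2g_s(t)$. Integration over $k$ therefore yields
\[
\int_0^\infty G(\mu(u;W^{1/2}q))\,du\le8\Sigma_n(f).
\]
By Proposition \ref{key}, the left-hand side is at most $8\cR(f)$.

As $q\uparrow\one$ we have $W^{1/2}qW^{1/2}\uparrow W$. By (P4), there is an increasing sequence in $\cQ$ along which $\mu(u;W^{1/2}q)\uparrow\mu(u;W^{1/2})$ for all rational $u>0$. By right-continuity the same holds for all $u>0$. Monotone convergence and (P4) give
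\begin{equation}\label{G}
\tau(G(W^{1/2}))\le8\cR(f).
\end{equation}

It remains to compare $G$ with $\psi$. Suppose that $\psi(\theta r^2)>0$, and let $k>0$ be the slope of a supporting line of $\psi$ at $\theta r^2$. With $c=c(k)$ we have $\psi(\theta r^2)=k(\theta r^2-c^2)$, so $c<r$. Since
\[
\theta(r-c)^2-(1-\theta)(\theta r^2-c^2)=(\theta r-c)^2\ge0
\]
and $c(\cdot)$ is non-decreasing, we obtain
\[
\psi(\theta r^2)\le\frac{\theta}{1-\theta}\,k(r-c)^2\le\frac{\theta}{1-\theta}\,G(r).
\]
Now \eqref{variance} follows from \eqref{G}.

(ii) We have $0\le\varphi(g_s)\le K\one$, so $\varphi(g_s)^2\le K\varphi(g_s)$. By \eqref{affine}, \eqref{split}, \eqref{error} and Minkowski's inequality,
\[
\|D_fq\|_2\le\Bigl(\sum_j\|D_fq_j\|_2^2\Bigr)^{1/2}\le(K\Sigma_n(f))^{1/2}+hf''((\alpha,\beta])\,\tau(q)^{1/2}.
\]
Let $n\to\infty$, using Proposition \ref{key}, and then let $q\uparrow\one$.
\end{proof}

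\begin{proof}[Proof of the optimality statements]
Both examples are matrices with $\Phi(x)=a^*xa$, so that $\cR(f)=\Tr D_f$.

(i) Let $f$ be the piecewise linear function on $\mathbb R$ which interpolates $t^2$ at the integers. Then $w:=f-t^2$ is continuous and $1$-periodic, with $0\le w\le\frac14$, $w(0)=0$ and $w(\frac12)=\frac14$. Hence \eqref{modulus} holds with $\psi(v)=(v-\frac14)_+$.

Let $E$ be the $d\times d$ matrix with zero diagonal and all other entries $1/d$. For $\rho>0$ and $L\in\mathbb N$ put
\[
Y=\operatorname{diag}\bigl(jL+\tfrac12\bigr)_{j=1}^d,\qquad Z=\tfrac12\one+\rho E,
\]
\[
x=\begin{pmatrix}Y+Z&0\\0&Y-Z\end{pmatrix},\qquad
a=\frac1{\sqrt2}\begin{pmatrix}\one&0\\\one&0\end{pmatrix}.
\]
Then $y=Y\oplus0$ and $W=Z^2\oplus0$. Since $E$ has zero diagonal, first-order perturbation theory shows that the eigenvalues of $Y\pm Z$ lie within $O(1/L)$ of integers. Thus, as $L\to\infty$,
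\[
\cR(f)=\Tr Z^2-\frac d4+\frac12\sum_\pm\Tr w(Y\pm Z)\longrightarrow\rho^2\Bigl(1-\frac1d\Bigr).
\]
On the other hand, $Z$ has the eigenvalue $\frac12+\rho(1-\frac1d)$. Let $d\to\infty$. Any constant $C$ for which $\tau(\psi(\theta W))\le C\cR(f)$ always holds must satisfy
\[
C\ge\frac{\theta(\frac12+\rho)^2-\frac14}{\rho^2}.
\]
For $\theta<1$, the choice $\rho=(1-\theta)/(2\theta)$ gives $C\ge\theta/(1-\theta)$. For $\theta=1$, the right-hand side tends to $\infty$ as $\rho\to0$.

(ii) Let $f(t)=|t|$ on $[-1,1]$, so that $K=2$. For $0<\varepsilon<1$ take
\[
x=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
a=\frac1{1+\varepsilon}\begin{pmatrix}1&\varepsilon\\\varepsilon&1\end{pmatrix}.
\]
Then
\[
D_f=\frac{2\varepsilon}{(1+\varepsilon)^2}\begin{pmatrix}\varepsilon&1\\1&\varepsilon\end{pmatrix},
\qquad
\frac{\Tr D_f^2}{\Tr D_f}=\frac{2(1+\varepsilon^2)}{(1+\varepsilon)^2}.
\]
The last quotient tends to $K$ as $\varepsilon\to0$.
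\end{proof}

\end{document}
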